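\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\scX}{\mathscr{X}}
\newcommand{\scV}{\mathscr{V}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\hh}{\hat h}
\newcommand{\hc}{h_{\mathrm{crit}}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Ramification and the critical height]{Infinite ramification for preimage fields of polarized morphisms}
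\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridy et al.\ conjectured that the iterated preimages of a non-exceptional point under an endomorphism that is not post-critically finite generate an infinitely ramified extension, and proved this for $\PP^1$. We show that the uniform $abc$ conjecture implies their conjecture, over number fields and in every dimension, for all polarized endomorphisms of positive critical height. These include generic endomorphisms of $\PP^N$ and all post-critically infinite lifts of Frobenius. More precisely, away from any sufficiently large finite set of primes, the mean logarithmic root discriminant of the $n$th preimages of a non-postcritical point grows linearly in $n$, at a rate equal to the critical height up to a factor of at most the dimension. The proof slices the postcritical hypersurfaces with a fixed curve, which produces algebraic points that are extremal for Vojta's inequality.
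\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a finite endomorphism of a smooth, projective, geometrically irreducible variety $X$ over a number field $K$, and let $\alpha\in X(K)$. The fields $K_n(\alpha)=K(\varphi^{-n}(\alpha))$ are dynamical analogues of the division fields of an abelian variety, and a first question about them is which primes ramify. Write $S_n(\alpha)$ for the set of primes of $K$ that ramify in $K_n(\alpha)$, and $S_\infty(\alpha)$ for the union of these sets. If $R$ is the ramification divisor of $\varphi$, the \emph{postcritical set} is $\bigcup_{n\geq1}\varphi^n(R)$, and $\varphi$ is \emph{post-critically finite} (PCF) when this is a finite union of hypersurfaces. Extending work of Aitken, Hajir and Maire \cite{ahm} and others, Bridy, Ingram, Jones, Juul, Levy, Manes, Rubinstein-Salzedo and Silverman \cite[Theorem 3]{bij} showed that $S_\infty(\alpha)$ is finite when $\varphi$ is PCF and $\alpha$ is not postcritical. They also proposed a converse. We state it for points that are \emph{non-exceptional}, meaning that their backward orbit is Zariski dense.

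\begin{conjecture}[{\cite[Conjecture 4]{bij}}]\label{conj}
If $\varphi$ is not PCF and $\alpha$ is non-exceptional, then $S_\infty(\alpha)$ is infinite.
\end{conjecture}

For $X=\PP^1$ this is deduced in \cite{bij} from Faltings' theorem, and Bridy and Tucker \cite{bt} refined that result under the $abc$ conjecture. In higher dimension the hypersurfaces $\varphi^n(R)$ typically have unbounded degree. As explained at the end of \cite{bij}, this prevents the argument from extending even if one grants the Bombieri--Lang conjecture or its uniform versions. In this paper we overcome that obstacle, using a Diophantine hypothesis that concerns only the equation $a+b=c$.

Throughout, $N=\dim X\geq2$ and $\varphi$ is \emph{polarized}: there are a very ample line bundle $L$ and an integer $d\geq2$ with $\varphi^*L\cong L^{\otimes d}$. This holds for every endomorphism of $\PP^N$ of degree at least $2$. We write $m=(L^N)$, $\hh$ for the absolute canonical height, and $\overline L$ for $L$ with its canonical adelic metric \cite{zhang}.

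\begin{definition}
For a prime divisor $V\subset X_{\overline K}$, let $\deg V=(L^{N-1}\cdot V)$, and let $\langle V\rangle$ be the arithmetic intersection number $(\overline L|_V)^N$, divided by the degree of the number field over which it is computed. If $R=\sum r_VV$, the \textbf{critical height} of $\varphi$ is
\[
\hc(\varphi)=\frac1m\sum r_V\langle V\rangle .
\]
\end{definition}

Up to normalization this is the critical height studied in \cite{gtv}. Let $e(V)$ be the essential minimum of $\hh$ on $V$, that is, the infimum of those $\eta$ for which the points with $\hh\leq\eta$ are Zariski dense in $V$. Zhang's inequalities \cite{zhang} give
\begin{equation}\label{eq:zhang}
0\leq \frac{e(V)}{N}\leq\frac{\langle V\rangle}{N\deg V}\leq e(V).
\end{equation}
Thus $\hc(\varphi)=0$ exactly when every critical component has a dense set of points of arbitrarily small height. PCF maps have critical height zero. The converse holds in dimension one, and is recorded in \cite{gtv} as an open problem in higher dimension.

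For a number field $F$ and a finite set $\mathcal A$ of primes of $F$, put
\[
\Delta(F)=\frac{\log|\operatorname{disc}F|}{[F:\Q]},\qquad
w(\mathcal A)=\frac1{[F:\Q]}\sum_{\fP\in\mathcal A}\log\Nm\fP .
\]
Our hypothesis depends on a parameter $\theta\geq0$.

\begin{conjecture}[$abc_\theta$]
For every $\varepsilon>0$ there is a constant $C$ such that, for every number field $F$ and every $x\in F\setminus\{0,1\}$,
\[
h(x)\leq(1+\varepsilon)\Bigl(w\bigl(\{\fP: x\equiv0,1\text{ or }\infty \bmod\fP\}\bigr)+\Delta(F)\Bigr)+C[F:\Q]^\theta .
\]
\end{conjecture}

The case $\theta=0$ is the uniform $abc$ conjecture of Granville and Stark \cite{gs}, and the statement weakens as $\theta$ grows. Below, \emph{assume $abc$} means: assume $abc_\theta$ for some $\theta<1/(N-1)$.

\begin{theorem}\label{th:main}
Assume $abc$. If $\hc(\varphi)>0$ and $\alpha$ is non-exceptional, then $S_\infty(\alpha)$ is infinite. More precisely, there is $\kappa>0$ such that
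\[
\sum_{\p\in S_n(\alpha)}\log\Nm\p\geq\kappa d^n\qquad\text{for all large }n.
\]
\end{theorem}

The critical height also measures the amount of ramification. For a finite set $S$ of places of $K$ and finite extensions $E\supseteq F\supseteq K$, with different $\fD_{E/F}$, put
\[
\Delta_S(E/F)=\frac1{[E:\Q]}\sum_{\fP\nmid S}\ord_\fP(\fD_{E/F})\log\Nm\fP .
\]
If $\alpha$ is not postcritical, then $\varphi^{-n}(\alpha)$ has $d^{nN}$ points, and we set
\[
\rho_n=d^{-nN}\sum_{x\in\varphi^{-n}(\alpha)}\Delta_S(K(x)/K).
\]

\begin{theorem}\label{th:disc}
Assume $abc$. If $\alpha$ is not postcritical and $S$ is sufficiently large, then
\[
\frac{\hc(\varphi)}N\leq\liminf_{n\to\infty}\frac{\rho_n}n\leq\limsup_{n\to\infty}\frac{\rho_n}n\leq\hc(\varphi).
\]
The upper bound is unconditional.
\end{theorem}

For large classes of maps the hypothesis on the critical height can be removed. For a place $v$, let $J_v$ be the support of the equilibrium measure $\mu_v=c_1(\overline L)_v^N/m$ on the complex or Berkovich analytification of $X$.

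\begin{theorem}\label{th:char}
Assume $abc$. Conjecture~\ref{conj} holds for $\varphi$ in each of the following cases.
\begin{enumerate}
\item[(a)] For at least one place $v$, the closure of the postcritical set does not contain $J_v$.
\item[(b)] $X=\PP^N$, and at some prime of good reduction, the reduction of the hypersurface $R$ is preperiodic under the reduction of $\varphi$.
\item[(c)] $X=\PP^N$, and the conjugacy class of $\varphi$ lies in a certain non-empty Zariski-open subset of moduli space depending only on $N$ and $d$, and outside a finite set depending also on $K$.
\end{enumerate}
In these cases, if $\alpha$ is not postcritical, then $S_\infty(\alpha)$ is finite if and only if $\varphi$ is PCF.
\end{theorem}

\begin{remark}
For polarized maps these results fall short of Conjecture~\ref{conj} in two ways. They do not treat non-PCF maps of critical height zero, should any exist, and they are conditional. Proofs of Vojta's conjecture for points of \emph{bounded} degree have recently been announced (see \cite{openai} and the account in \cite{levin}). We do not use them, and a bounded-degree statement does not suffice for our argument, which needs the constant to grow at most like $[F:\Q]^\theta$.
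\end{remark}

Here is the idea of the proof. Fix a curve $\ell$ through $\alpha$ and a critical component $V$, and consider the points $c\in V$ with $\varphi^n(c)\in\ell$. They have unbounded degree, but a Jacobian determinant bounds the discriminant of $K(c)$. For a large fixed $k$, the point $\varphi^{n-k}(c)$ lies on the fixed curve $\varphi^{-k}(\ell)$, and with this bound Vojta's inequality on that curve is already almost an equality. Hence there is no room for $\varphi^n(c)$ to meet $\alpha$ with multiplicity at many primes, nor for the discriminant to be much smaller than the Jacobian. A local argument shows that a collision with neither defect forces ramification.

Several ingredients are borrowed. The passage from $abc$ to curves is due to Elkies \cite{elkies} and van Frankenhuysen \cite{vf}. Pulling back by a fixed iterate before applying $abc$ is the method of \cite{gnt,bt} in dimension one. The comparison between the discriminant of a field and that of an order attached to a point is in the spirit of Vojta's arithmetic discriminant \cite{vojta}.

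\section{Simple collisions}\label{sec:coll}

In this section we prove a substitute, in every dimension, for \cite[Lemma 12]{bij}. Take $S$ to contain the archimedean places and to be so large that $X$ has a smooth projective model $\scX$ over $\cO_{K,S}$, to which $L$ extends, and on which $\varphi$ is finite, hence flat. Let $V\subset X$ be any geometrically irreducible hypersurface defined over $K$, with closure $\scV$. For $\beta\in X(K)$ let $I_\beta$ be the ideal sheaf of the corresponding section of $\scX$.

\begin{definition}
A closed point $z\in\scX$ is a \textbf{simple collision} of level $n$ for $(V,\beta)$ if the maximal ideal of $\cO_{\scX,z}$ is generated by $(\varphi^n)^*I_\beta$ and a local equation of $\scV$. We write
\[
\sigma_n(V,\beta)=\frac1{[K:\Q]}\sum_z\log\#k(z),
\]
the sum being over these points.
\end{definition}

\begin{theorem}\label{th:coll}
Assume $abc$, and suppose that $e(V)>0$.
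\begin{enumerate}
\item[(a)] If $\alpha$ is not postcritical and lies on no $\varphi^n(V)$ with $n\geq1$, then
\[
\liminf_{n\to\infty}d^{-nN}\sigma_n(V,\alpha)\geq\frac{e(V)\deg V}m .
\]
\item[(b)] If $\alpha$ is non-exceptional, then after a finite extension of $K$ there is a finite set of $K$-rational iterated preimages $\beta$ of $\alpha$ with the following property. For large $n$, the primes $\p$ lying under a simple collision of level $n$ for one of the pairs $(V,\beta)$ satisfy $\sum\log\Nm\p\gg d^n$.
\end{enumerate}
\end{theorem}

Enlarging $S$ only removes simple collisions, so we may do so freely. We need five lemmas. The first is classical, and we use it both for number fields and for function fields.

\begin{lemma}\label{lem:diff}
Let $A$ be a complete discrete valuation ring with fraction field of characteristic zero, and let $B$ be its integral closure in a finite extension $E$. Let $\mathscr Y/A$ be smooth of relative dimension $N$, and let $c\in\mathscr Y(B)$ be a point whose coordinates generate $E$. If $h_1,\dots,h_N$ are local functions vanishing at $c$, then $(dh_1\wedge\dots\wedge dh_N)(c)$ is divisible by $\fD_{B/A}$.
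\end{lemma}

\begin{proof}
Locally $\mathscr Y$ is cut out in some $\mathbb A^r_A$ by $r-N$ equations with independent differentials. We may therefore assume that $\mathscr Y$ is affine space and that the $h_i$ are polynomials, with Jacobian determinant $J$ at $c=(c_j)$. In $B\otimes_AB$ write
\[
0=h_i(c)\otimes1-1\otimes h_i(c)=\sum_jh_{ij}\,(c_j\otimes1-1\otimes c_j),
\]
where multiplication sends $h_{ij}$ to $\partial_jh_i(c)$. Then $\det(h_{ij})$ annihilates each $c_j\otimes1-1\otimes c_j$, and these generate the kernel of $E\otimes E\to E$. So $\det(h_{ij})$ is $J\otimes 1$ times the diagonal idempotent $\sum b_l^*\otimes b_l$, where $(b_l)$ is an $A$-basis of $B$ and $(b_l^*)$ is its trace-dual basis. Hence $Jb_l^*\in B$ for all $l$, that is, $J\fD_{B/A}^{-1}\subseteq B$.
\end{proof}

Let $\tau$ be the canonical section of $\cO(V)$, and let $s=(s_1,\dots,s_{N-1})$ be a tuple of sections of $L$. At a point $c\in V$ where all the $s_i\circ\varphi^n$ vanish, the element
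\[
\Jac(c)=d\tau\wedge d(s_1\circ\varphi^n)\wedge\dots\wedge d(s_{N-1}\circ\varphi^n)\in(K_X+V)_c\otimes L_{\varphi^n(c)}^{\otimes(N-1)}
\]
is well defined. Let $T_n(s)$ be the set of such $c\in V(\overline K)$ with $\Jac(c)\neq0$. By B\'ezout's theorem for isolated points \cite[\S12.3]{fulton},
\[
\#T_n(s)\leq\delta_n:=d^{n(N-1)}\deg V .
\]
We cannot let $s$ vary freely with $n$, because the constants in Vojta's inequality depend on the curve. The next lemma shows that finitely many choices suffice.

\begin{lemma}\label{lem:slice}
Let $W\subseteq H^0(X_{\overline K},L)$ be a subspace with no base point on any $\varphi^n(V)$, $n\geq1$. Let $P$ be the projective space of lines in $W^{N-1}$, let $\Sigma\subseteq P(\overline K)$ be Zariski dense, let $V_0\subsetneq V$ be closed, and let $\varepsilon>0$. Then there is a finite set $\Sigma_0\subseteq\Sigma$ such that, for every large $n$, some $s\in\Sigma_0$ satisfies
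\[
\#(T_n(s)\setminus V_0)\geq(1-\varepsilon)\delta_n .
\]
\end{lemma}

\begin{proof}
Put $q=d^n$, and let $I\subset V\times P$ be defined by the equations $s_i(\varphi^n(c))=0$. It is a projective bundle over $V$, so it is integral and Cohen--Macaulay, of dimension $\dim P$. By Bertini's theorem the projection $\pi:I\to P$ is generically \'etale of degree $\delta_n$. Writing $\xi$ for the hyperplane class of $P$, we may regard $\Jac$ as a non-zero section on $I$ of
\[
M=K_X+V+(N-1)(qL+\xi),
\]
which is ample for large $n$. Let $B=\pi_*\operatorname{div}(\Jac)$. As $I$ has class $(qL+\xi)^{N-1}$ in $V\times P$,
\[
\deg B=M\cdot(qL+\xi)^{N-1}\cdot\xi^{\dim P-1}\cdot[V\times P]=O(\delta_n).
\]
We claim that for every $s\in P$,
\begin{equation}\label{eq:mult}
\mult_sB\geq\tfrac12\bigl(\delta_n-\#T_n(s)\bigr).
\end{equation}

The map $\pi$ is finite and flat over an open set $U$ whose complement has codimension at least $2$, and on $U$ the divisor $B$ is defined by the norm of $\Jac$. Let $\Lambda$ be a general line through $s$. Then $\Lambda\setminus\{s\}\subset U$, and $\Lambda$ meets $B$ at $s$ with multiplicity $\mult_sB$. The closure $\Gamma$ of $\pi^{-1}(\Lambda\setminus\{s\})$ is a reduced curve, on no component of which $\Jac$ vanishes identically. As a general line of $P$ specializes to $\Lambda$, its preimage specializes to an effective cycle containing $\Gamma$. Since $M$ is ample, $M\cdot\Gamma\leq\deg B$. On the normalization of $\Gamma$, the section $\Jac$ has exactly $\deg B-\mult_sB$ zeros above $\Lambda\setminus\{s\}$. It therefore has at most $\mult_sB$ zeros above $s$.

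Let $\gamma$ be a point of the normalization above $s$, with ramification index $e_\gamma$ over $\Lambda$. These indices sum to $\delta_n$. Each point of $T_n(s)$ accounts for exactly one $\gamma$, with $e_\gamma=1$. At every other $\gamma$ we have $\ord_\gamma\Jac\geq1$, and also $\ord_\gamma\Jac\geq e_\gamma-1$ by Lemma~\ref{lem:diff}, so that $\ord_\gamma\Jac\geq e_\gamma/2$. This proves \eqref{eq:mult}.

We now use a theorem of Skoda and Waldschmidt \cite[Proposition 10.1.1]{laz}: in characteristic zero, if an effective divisor of degree $b$ in $\PP^r$ has multiplicity at least $t$ at each point of a finite set, then that set lies on a hypersurface of degree at most $rb/t$. By \eqref{eq:mult}, any finite set of $s$ with $\#T_n(s)<(1-\varepsilon/2)\delta_n$ thus lies on a hypersurface whose degree is bounded independently of $n$. Since $\Sigma$ is dense, it has a finite subset $\Sigma_0$ lying on no hypersurface of that degree. Finally, the points of $T_n(s)$ are isolated in the intersection, so by B\'ezout only $O(q^{N-2})=o(\delta_n)$ of them lie in $V_0$.
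\end{proof}

Next comes the local argument.

\begin{lemma}\label{lem:local}
Suppose that the $s_i$ are defined over $\cO_{K,S}$ and vanish at $\beta\in X(K)$. Let $c\in T_n(s)$, $F=K(c)$ and $u=\varphi^n(c)$. Let $\fP\nmid S$ be a prime of $F$ with
\begin{equation}\label{eq:good}
\ord_\fP(u^*I_\beta)=1\qquad\text{and}\qquad\ord_\fP\Jac(c)=\ord_\fP\fD_{F/K}.
\end{equation}
Then the reduction $z$ of $c$ at $\fP$ is a simple collision of level $n$ for $(V,\beta)$. Moreover $\#k(z)=\Nm\fP$, and $z$ determines the pair $(c,\fP)$ up to conjugacy over $K$.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_N$ be local expressions at $z$ for $\tau$ and the $s_i\circ\varphi^n$. Choose $t\in(\varphi^n)^*I_\beta$ with $\ord_\fP t(c)=1$. Let $A\subseteq B$ be the completed strict henselizations of $\cO_K$ and $\cO_F$ at $\fP$, and let $Q\cong A[[x_1,\dots,x_N]]$ be the corresponding completed local ring of $\scX_A$.

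Since $B=A[t(c)]$, evaluation at $c$ is a surjection $Q\to B$. Both rings are regular, so its kernel is generated by $N$ elements $g_1,\dots,g_N$. The matrix $(\partial_jg_i(c))$ presents $\Omega_{B/A}$, so its determinant generates $\fD_{B/A}$. Writing $h_i=\sum a_{ij}g_j$, we obtain
\[
\Jac(c)=\det(a_{ij}(c))\det(\partial_jg_i(c)).
\]
By \eqref{eq:good}, $\det(a_{ij})$ is a unit. So the $h_i$ generate the kernel, and $h_1,\dots,h_N,t$ generate the maximal ideal of $Q$. By faithful flatness they generate that of $\cO_{\scX,z}$. Since $h_2,\dots,h_N,t\in(\varphi^n)^*I_\beta$, the point $z$ is a simple collision.

The ring $\cO_{\scX,z}/(h_1,\dots,h_N)$ has positive dimension and principal maximal ideal, so it is a discrete valuation ring. Its fraction field is $K(c)$ and it is dominated by $\cO_{F,\fP}$, so it equals $\cO_{F,\fP}$. This gives the remaining assertions.
\end{proof}

Our only use of $abc$ is through the following form of Vojta's inequality \cite{elkies,vf}.

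\begin{lemma}\label{lem:vojta}
Assume $abc_\theta$. Let $Y\subset X$ be a smooth projective curve and $D$ a reduced divisor on $Y$, both over $K$, and let $\varepsilon>0$. For $S$ large, every finite extension $F/K$, and every $y\in Y(F)\setminus D$,
\[
h_{K_Y+D}(y)\leq w\bigl(\{\fP\nmid S:y\text{ meets }D\bmod\fP\}\bigr)+\Delta(F)+\varepsilon\hh(y)+O([F:\Q]^\theta),
\]
with a constant independent of $F$ and $y$.
\end{lemma}

\begin{proof}
By Belyi's theorem there is a finite map $b:Y\to\PP^1$ over $K$, branched only over $\{0,1,\infty\}$, such that the reduced preimage $D'$ of this set contains $D$. Then $K_Y+D'\sim b^*\cO(1)$. We may ignore the finitely many $y\in D'$. The primes at which $b(y)$ meets $\{0,1,\infty\}$ have weight at most that of the set in the statement, plus $h_{D'-D}(y)+O(1)$. Apply $abc_\theta$ to $b(y)$, with a sufficiently small constant in place of $\varepsilon$, and subtract $h_{D'-D}(y)$.
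\end{proof}

Call a pair $(\beta,s)$ \emph{$k$-admissible} if the $s_i$ vanish at $\beta$, the map $\varphi^k$ is \'etale above $\beta$, and the zero schemes $\ell$ of $s$ and $Y$ of $s\circ\varphi^k$ are smooth curves. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Assume $abc$. For every $\varepsilon>0$ there is $k$, depending only on $\varepsilon$ and $(X,\varphi,L)_{\overline K}$, with the following property. Let $(\beta,s)$ be $k$-admissible and defined over $K$, let $\eta>0$, and let $S$ be large. Then for all large $n$ and all $c\in T_n(s)$ with $\hh(c)\geq\eta$, the set $\mathcal G$ of primes $\fP\nmid S$ of $K(c)$ satisfying \eqref{eq:good} has
\[
w(\mathcal G)\geq(1-\varepsilon)\frac{d^n\hh(c)}m .
\]
\end{lemma}

\begin{proof}
Put $\varepsilon'=\varepsilon/(5m)$. Choose $C_0$ with $|h_{K_X}|\leq C_0\hh+O(1)$, and then $k$ with $C_0d^{-k}\leq\varepsilon'$. Write
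\[
F=K(c),\qquad y=\varphi^{n-k}(c)\in Y,\qquad u=\varphi^n(c)\in\ell,\qquad H=\hh(u)=d^n\hh(c)\geq\eta d^n .
\]
All error terms below are uniform in $c$ as $n\to\infty$. The set $T_n(s)$ is Galois stable, so $[F:K]\leq\delta_n$. As $\theta<1/(N-1)$, it follows that $[F:\Q]^\theta=o(H)$. Also $u\neq\beta$ for large $n$. Consider three sets of primes $\fP\nmid S$ of $F$:
\begin{gather*}
\mathcal A=\{\ord_\fP(u^*I_\beta)\geq1\},\qquad
\mathcal B=\{\ord_\fP(u^*I_\beta)\geq2\},\\
\mathcal E=\{\ord_\fP\Jac(c)>\ord_\fP\fD_{F/K}\}.
\end{gather*}
By Lemma~\ref{lem:diff}, $\ord_\fP\Jac(c)\geq\ord_\fP\fD_{F/K}$ for all $\fP\nmid S$. Hence $\mathcal G=\mathcal A\setminus(\mathcal B\cup\mathcal E)$. We prove three inequalities.

First, $L$ has degree $m$ on $\ell$, so the height on $\ell$ attached to the divisor $\beta$ satisfies $h_\beta(u)=H/m+o(H)$. The counting function of $\beta$ is at most $h_\beta+O(1)$, and so
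\begin{equation}\label{eq:one}
w(\mathcal A)+w(\mathcal B)\leq H/m+o(H).
\end{equation}

Second, we apply the product formula to $\Jac(c)\neq0$. We use the model metrics outside $S$ and fixed bounded metrics at $S$. Since $X$ is projective, the derivative of $\varphi$ has bounded norm on $X(\overline{K_v})$ for each $v\in S$. The chain rule then gives $\log\|\Jac(c)\|\leq O(n)$ at every place above $S$. Therefore
\begin{align*}
\frac1{[F:\Q]}\sum_{\fP\nmid S}\ord_\fP\Jac(c)\log\Nm\fP
&\leq h_{K_X+V}(c)+(N-1)h_L(u)+O(n)\\
&=(N-1)H+o(H).
\end{align*}
At a prime of ramification index $e$ we have $\ord_\fP\fD_{F/K}\leq e-1+\ord_\fP(e)$. So the primes above $S$, together with the discriminant of $K$, contribute $O(1+\log[F:K])=O(n)$ to $\Delta(F)$. Comparing $\Jac(c)$ with the different at the remaining primes, we get
\begin{equation}\label{eq:two}
\Delta(F)+w(\mathcal E)\leq(N-1)H+o(H).
\end{equation}

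Third, we apply Lemma~\ref{lem:vojta} to $y$ and the divisor $D=(\varphi^k|_Y)^*\beta$, which is reduced by admissibility. By adjunction, $K_Y=(K_X+(N-1)(\varphi^k)^*L)|_Y$. As $\hh(y)=d^{-k}H$,
\[
h_{K_Y+D}(y)=h_{K_X}(y)+(N-1)H+h_\beta(u)+O(1)\geq(N-1+1/m-\varepsilon')H-o(H).
\]
If $y$ meets $D$ modulo $\fP$, then $\fP\in\mathcal A$. Hence
\begin{equation}\label{eq:three}
w(\mathcal A)+\Delta(F)\geq(N-1+1/m-2\varepsilon')H-o(H).
\end{equation}

The terms $(N-1)H$ in \eqref{eq:two} and \eqref{eq:three} cancel, leaving
\[
w(\mathcal A)-w(\mathcal E)\geq(1/m-2\varepsilon')H-o(H).
\]
With \eqref{eq:one} this gives $w(\mathcal B)\leq2\varepsilon'H+o(H)$. So $w(\mathcal G)\geq(1/m-4\varepsilon')H-o(H)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coll}]
Fix $0<\varepsilon<1$ and $0<\eta<e(V)$. Let $V_0\subsetneq V$ be the closure of the set of points with $\hh<\eta$, and take $k$ from Lemma~\ref{lem:key}. For $\beta\in X(\overline K)$, let $W_\beta$ be the space of sections of $L$ vanishing at $\beta$. Its only base point is $\beta$.

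If $\varphi^k$ is \'etale above $\beta$, then $(\beta,s)$ is $k$-admissible for general $s\in W_\beta^{N-1}$. Indeed, Bertini's theorem gives smoothness of $\ell$ and $Y$ away from $\beta$ and $\varphi^{-k}(\beta)$. Very ampleness gives it at $\beta$, and \'etaleness gives it above $\beta$.

For (a), apply Lemma~\ref{lem:slice} with $W=W_\alpha$, taking for $\Sigma$ the set of $K$-rational $s$ for which $(\alpha,s)$ is $k$-admissible. Enlarge $S$ to suit all $s\in\Sigma_0$. For each large $n$, some $T_n(s)$ with $s\in\Sigma_0$ contains at least $(1-\varepsilon)\delta_n$ points with $\hh\geq\eta$. By Lemmas~\ref{lem:local} and~\ref{lem:key}, the Galois orbit of such a point $c$ contributes at least $[K(c):K](1-\varepsilon)d^n\eta/m$ to $\sigma_n(V,\alpha)$, and distinct orbits contribute distinct collisions. Thus
\[
\sigma_n(V,\alpha)\geq(1-\varepsilon)^2d^{nN}\eta\deg V/m .
\]
Now let $\varepsilon\to0$ and $\eta\to e(V)$.

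For (b), take $W=H^0(X_{\overline K},L)$, and let $\Sigma$ consist of those $s$ for which $(\beta,s)$ is $k$-admissible for some iterated preimage $\beta$ of $\alpha$. The spaces $W_\beta^{N-1}$ form a vector bundle over $X$. It surjects onto $W^{N-1}$, since any $N-1$ sections of $L$ have a common zero. The backward orbit of $\alpha$ is dense in $X$, so $\Sigma$ is dense. Take $\Sigma_0$ from Lemma~\ref{lem:slice}, choose a $\beta$ for each $s\in\Sigma_0$, and enlarge $K$ and $S$ to suit these finitely many pairs. For each large $n$, some $T_n(s)$ contains a point $c$ with $\hh(c)\geq\eta$, and Lemma~\ref{lem:key} gives $w(\mathcal G)\gg d^n$. The primes of $K(c)$ above a given $\p$ have total weight at most $\log\Nm\p/[K:\Q]$, so (b) follows from Lemma~\ref{lem:local}.
\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:disc}}

A collision with the postcritical set need not cause ramification \cite[Example 11]{bij}, but a simple collision does. We suppose here that the components of $R$ are defined over $K$.

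\begin{lemma}\label{lem:ram}
Let $z$ be a simple collision of level $n\geq1$ for $(V,\beta)$, where $V$ is a component of $R$. Then $z$ is the reduction of a point $x\in\varphi^{-n}(\beta)$ at a prime $\mathfrak Q$ of $K(x)$ with $\Nm\mathfrak Q=\#k(z)$ and
\[
\ord_{\mathfrak Q}\fD_{K(x)/K(\varphi(x))}\geq\sum_{V'\,:\,z\in\scV'}r_{V'}\geq1 .
\]
\end{lemma}

\begin{proof}
Let $O$ be the local ring at $z$ of the scheme $\varphi^{-n}(\beta)\subset\scX$, which is finite and flat over $\cO_{K,S}$. Its maximal ideal is generated by the equation of $\scV$. So $O$ is a discrete valuation ring, and is therefore the local ring of a field $K(x)$ at a prime $\mathfrak Q$.

Let $O'$ be the local ring of $\varphi^{-(n-1)}(\beta)$ at $\varphi(z)$. The map $O'\to O$ is flat and local, so $O'$ is regular too, with fraction field $K(\varphi(x))$. The exponent of the different is thus the length of $\Omega_{O/O'}$. By base change this module is the cokernel of the differential of $\varphi$ over $O$. Its length is the valuation of the Jacobian determinant of $\varphi$, which is divisible by the product of the $r_{V'}$th powers of the equations of the $\scV'$.
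\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Unramified extensions remain unramified under base change, so we may enlarge $K$. By \eqref{eq:zhang}, some component $V$ of $R$ has $e(V)>0$. Apply Theorem~\ref{th:coll}(b), and choose $j$ so that each of the finitely many points $\beta$ maps to $\alpha$ in at most $j$ steps. By Lemma~\ref{lem:ram}, every prime under a simple collision of level $n$ ramifies in some $K_n(\beta)\subseteq K_{n+j}(\alpha)$. Hence $\sum_{\p\in S_{n+j}(\alpha)}\log\Nm\p\gg d^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:disc}]
Since the different is multiplicative in towers,
\begin{equation}\label{eq:step}
\rho_n-\rho_{n-1}=d^{-nN}\sum_{x\in\varphi^{-n}(\alpha)}\Delta_S\bigl(K(x)/K(\varphi(x))\bigr).
\end{equation}
It suffices to prove the stated bounds with this difference in place of $\rho_n/n$.

Enlarging $S$ cannot increase \eqref{eq:step}, and an extension of $K$ unramified outside $S$ does not change it. So for the lower bound we may assume that the components of $R$ are defined over $K$. By Lemma~\ref{lem:ram},
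\[
\rho_n-\rho_{n-1}\geq d^{-nN}\sum r_V\sigma_n(V,\alpha).
\]
Theorem~\ref{th:coll}(a) and \eqref{eq:zhang} now give
\[
\liminf_{n\to\infty}(\rho_n-\rho_{n-1})\geq\frac1m\sum r_V\,e(V)\deg V\geq\frac{\hc(\varphi)}N .
\]

For the upper bound, take $S$ so large that the fibres of $\scX$ are geometrically integral, the canonical metric is the model metric outside $S$, and the ramification divisor on $\scX$ has no vertical component. Let $\overline M$ be $\cO(R)$ with the model metrics outside $S$ and smooth or model metrics at $S$, and let $J$ be its canonical section. For $x\notin R$, Lemma~\ref{lem:diff} bounds $\Delta_S(K(x)/K(\varphi(x)))$ by the counting function
\[
N_S(x)=h_{\overline M}(x)+\sum_{v\in S}n_v\int\log\|J\|_v\,d\mu_{x,v}.
\]
Here $n_v=[K_v:\Q_v]/[K:\Q]$, and $\mu_{x,v}$ is the uniform measure on the conjugates of $x$.

Let $(x_i)$ be a sequence that leaves every proper closed subset and has $\hh(x_i)\to0$. Then $\mu_{x_i,v}\to\mu_v$ by Yuan's theorem \cite{yuan}, and $h_{\overline M}(x_i)\to(\overline L^N\cdot\overline M)/(m[K:\Q])$ by \cite[\S6]{clt}. The function $\log\|J\|_v$ is upper semicontinuous, so
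\[
\limsup_{i\to\infty} N_S(x_i)\leq\frac{\overline L^N\cdot\overline M}{m[K:\Q]}+\sum_{v\in S}n_v\int\log\|J\|_v\,d\mu_v=\hc(\varphi).
\]
The equality is the Mahler formula of \cite{clt}, in which the terms with $v\notin S$ vanish by our choice of $S$.

There are only countably many closed subsets of $X$. It follows that for every $\varepsilon>0$ there are $\eta>0$ and a closed set $Z\subsetneq X$ such that $N_S(x)\leq\hc(\varphi)+\varepsilon$ whenever $x\notin Z$ and $\hh(x)<\eta$. The points of $\varphi^{-n}(\alpha)$ have height $d^{-n}\hh(\alpha)$. By B\'ezout only $O(d^{n(N-1)})$ of them lie in $Z$, and for these $N_S(x)\leq h_{\overline M}(x)+O(1)=O(1)$. So \eqref{eq:step} is at most $\hc(\varphi)+\varepsilon+o(1)$.
\end{proof}

\section{Examples}

Condition (b) of Theorem~\ref{th:char} is a congruence condition, and it is often easy to verify.

\begin{example}\label{ex:frob}
Let $d$ be a power of the residue characteristic of $\p$, and suppose that $\varphi:\PP^N\to\PP^N$ reduces modulo $\p$ to $[x_0^d:\dots:x_N^d]$. Every hypersurface over a finite field is periodic under Frobenius, so Theorem~\ref{th:char}(b) applies to $\varphi$. It also applies to every map congruent to a PCF map modulo a prime of good separable reduction, since the two ramification divisors then have the same reduction.
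\end{example}

\begin{example}
For $t\in\Z$, consider
\[
\varphi_t[x:y:z]=[x^2-2tyz:y^2-2txz:z^2].
\]
The map $\varphi_1$ is the PCF Tchebyshev map of \cite[Example 10]{bij}, and every $\varphi_t$ lifts Frobenius at $2$. Suppose that $t\notin\{-2,-1,0,1\}$. The critical conic $V:xy=t^2z^2$ meets the invariant line $x=y$ at $[t:t:1]$. In the coordinate $\zeta=x/z-t$ on that line, this point is $0$ and the map is $\zeta\mapsto\zeta^2-t^2-t$. Since $t^2+t\geq6$, the orbit of the point is infinite.

If $V$ were preperiodic, some $\varphi_t^n(V)$ would therefore be the line $x=y$. This is impossible, because $\varphi_t^n(V)$ meets the totally invariant line $z=0$ only at $[1:0:0]$ and $[0:1:0]$. So $\varphi_t$ is not PCF. Under $abc_\theta$ for any $\theta<1$, the preimage field of every non-exceptional point is infinitely ramified.
\end{example}

\section{A characterization of PCF morphisms in higher dimension}

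To deduce Theorem~\ref{th:char} from Theorem~\ref{th:main}, we use the following unconditional consequence of equidistribution.

\begin{lemma}\label{lem:dense}
Suppose that $\varphi$ is not PCF and that $\hc(\varphi)=0$. Then for every place $v$ the closure of the postcritical set contains $J_v$.
\end{lemma}

\begin{proof}
Some component $V$ of $R$ has infinitely many distinct images $\varphi^n(V)$. By \eqref{eq:zhang} we have $e(V)=0$, and hence $e(\varphi^n(V))=0$ for all $n$. A proper closed subset of $X$ contains only finitely many of these hypersurfaces. So the postcritical set contains a sequence of algebraic points that leaves every proper closed subset and has height tending to $0$. Their conjugates are again postcritical, and they equidistribute with respect to $\mu_v$ by \cite{yuan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
Case (a) follows from Lemma~\ref{lem:dense} and Theorem~\ref{th:main}.

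In case (b), let $v$ be the given prime, with uniformizer $\varpi$. Let $G$ be a $v$-integral form whose reduction is the reduced equation of the forward orbit of the reduction of $R$, including that reduction itself. Put $\|G(x)\|=|G(x)|_v/\max_i|x_i|_v^{\deg G}$. Modulo $\varpi$, some power $G^a$ is divisible by a primitive equation of $R$, so $\|G\|\leq|\varpi|_v^{1/a}$ on $R$. Modulo $\varpi$ the form $G\circ\varphi$ is divisible by $G$, so good reduction gives
\[
\|G(\varphi(x))\|\leq\max\{\|G(x)\|,|\varpi|_v\}.
\]
Thus $\|G\|\leq|\varpi|_v^{1/a}<1$ on the postcritical set, and by continuity on its closure. But $J_v$ consists of the Gauss point, where $\|G\|=1$. So case (a) applies.

For (c), Gauthier, Taflin and Vigny \cite{gtv} prove that there is a non-empty Zariski-open subset of the moduli space of degree $d$ endomorphisms of $\PP^N$ on which $\hc\geq C_1h-C_2$. Here $h$ is an ample Weil height and $C_1>0$. By Northcott's theorem, only finitely many $K$-points of this set have $\hc=0$, and Theorem~\ref{th:main} applies to all the others.

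Finally, a point that is not postcritical is non-exceptional, because a proper closed subset contains only $O(d^{n(N-1)})$ of its $d^{nN}$ preimages of level $n$. The last assertion of the theorem now follows from \cite[Theorem 3]{bij}.
\end{proof}

Granting $abc$, what remains of Conjecture~\ref{conj} for polarized maps would follow from a statement that mentions neither ramification nor the base point: that a critical hypersurface of height zero is preperiodic. This is an instance of the dynamical Bogomolov problem. Our method does not reach it, since Lemma~\ref{lem:key} needs $\hh(\varphi^n(c))$ to dominate the error terms, and the upper bound in Theorem~\ref{th:disc} shows that in height zero there is no linear growth of $\rho_n$ to detect. By Lemma~\ref{lem:dense}, a polarized counterexample would need a postcritical set whose closure contains $J_v$ at every place of $K$ at once.

\end{document}
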